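\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\oh}{\mathcal O}
\newcommand{\kb}{\bar k}
\newcommand{\Xb}{\bar X}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}

\begin{document}
\title{Pluricanonical Embeddings of Surfaces over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $mK$ is very ample for $m\ge 6$ on the canonical model of a regular surface of general type over any field. The classical bound $m\ge5$ holds in characteristic at least $7$, and we show by an example that it fails in characteristic $2$. The same method gives the optimal bound for del Pezzo surfaces with canonical singularities: $-3K$ is very ample over any field.
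\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the canonical model of a surface of general type over an algebraically closed field. The theorem of Bombieri \cite{Bo}, extended to positive characteristic by Ekedahl \cite{E2}, says that $mK_X$ is very ample for $m\ge5$. On a del Pezzo surface with Du Val singularities, $-mK_X$ is very ample for $m\ge3$ \cite{De}. Neither statement descends to an imperfect field, because a regular surface can become non-normal, and even non-reduced, over the algebraic closure. Such surfaces occur as generic fibres of morphisms between smooth varieties. The best result on very ampleness in this setting is due to Tanaka \cite{T4} for regular surfaces and to Bernasconi and Martin \cite[Theorem 3.10]{BM} in general:

\begin{quote}
If $X$ is a del Pezzo surface with canonical singularities over a field, then $-12K_X$ is very ample.
\end{quote}

For surfaces of general type, Zhang \cite{Z} has effective birationality results which apply to generic fibres. As far as we know, no uniform bound for very ampleness was available.

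Here we find the optimal bounds over an arbitrary field. They are $m\ge6$ for surfaces of general type (Theorem \ref{main} and Proposition \ref{example}) and $m\ge3$ for del Pezzo surfaces (Theorem \ref{dp}). The bound $m\ge5$ survives in characteristic $p\ge7$ (Theorem \ref{five}).

As in the proof of Bombieri's theorem by Catanese, Franciosi, Hulek and Reid, we pass a curve through a given subscheme of length two and apply their embedding theorem \cite[Theorem 1.1]{CFHR}:

\begin{quote}
Let $C$ be a projective Cohen--Macaulay curve over an algebraically closed field, possibly reducible or non-reduced. A line bundle $L$ on $C$ is very ample if $\deg_BL\ge 2p_a(B)+1$ for every subcurve $B\subset C$.
\end{quote}

The genus of $B$ is usually bounded by numerical connectedness, which is not available on a non-reduced surface. We regard the ideal of $B$ instead as a sheaf of high rank on the original surface, and apply Langer's form of Bogomolov's inequality \cite{La} to it. The failure of Kodaira vanishing is handled with Ekedahl's inseparable covers \cite{E2}, which were used over imperfect fields in \cite{Ma,T4,BM,T5}.

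\section{Statement of the Problem}

\subsection{Settings}\label{settings}

Let $k$ be a field, and let $X$ be a projective surface over $k$ with the following properties.
\begin{enumerate}
\item $X$ is normal and $H^0(X,\oh_X)=k$.
\item $X$ has canonical singularities. Thus $K_X$ is Cartier, and the minimal resolution $\mu\colon S\to X$ satisfies $K_S=\mu^*K_X$ and $R^1\mu_*\oh_S=0$ (see \cite[\S2.2]{Ko}).
\item $K_X=aH$, where $H$ is ample and $a=1$ or $a=-1$.
\end{enumerate}
Every regular projective surface of general type has a canonical model \cite{T2}. Over its field of constants this model satisfies the conditions with $a=1$.

\subsection{Object}
We will show that $mH$ is very ample for $m\ge6$ if $a=1$, and for $m\ge3$ if $a=-1$.

\subsection{Observation}
Very ampleness can be tested after any extension of $k$. In characteristic zero we are therefore reduced to the classical theorems. In characteristic $p$, the conditions above descend to a finitely generated subfield and are preserved by separable algebraic extensions. So, until the end of Section 5, we take $k$ to be the separable closure of a finitely generated field of characteristic $p>0$. Then $\kb/k$ is purely inseparable, and $\Xb=X\otimes_k\kb$ is an irreducible Gorenstein scheme. A section of a line bundle on $\Xb$ is either nilpotent or defines a Cartier divisor.

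\section{Lemmas}

By a \emph{polarized surface} we mean a normal projective surface $W$ over $k$ with an ample Cartier divisor $H$. Pull-backs of $H$ are again called $H$. We put $k_W=H^0(W,\oh_W)$ and
$$\alpha(W)=\frac{K_W\cdot H}{H^2},\qquad
\chi_W(t)=\chi(\oh_W(tH))=\chi(\oh_W)+\tfrac12t\,(t-\alpha(W))H^2 .$$
Since $W$ is normal, $H^1(W,-jH)=0$ for $j\gg0$. Let $e(W)$ be the largest $j\ge1$ with $H^1(W,-jH)\neq0$, or $0$ if there is none.

Let $Y$ be the normalization of $(W\otimes_{k_W}\kb)_{\rm red}$. We use the following formula (\cite[Theorem 3.16]{T3}; see also \cite{T1,PW,JW}). There is an effective Weil divisor $\Delta$ on $Y$, nonzero unless $W\otimes_{k_W}\kb$ is normal, such that
\begin{equation}\label{bc}
K_Y+(p-1)\Delta\sim K_W|_Y .
\end{equation}

The first lemma is a variant of a result in \cite[\S3]{T5}.

\begin{lm}\label{index}
Either $\alpha(W)\ge-2$, or $(W,H)\cong(\PP^2_{k_W},\oh(1))$ and $\alpha(W)=-3$.
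\end{lm}

\begin{proof}
Let $Y'$ be the minimal resolution of $Y$. A $K_{Y'}$-negative extremal ray is spanned by a $(-1)$-curve, a fibre of a ruling or a line in $\PP^2$, and $H$ has degree at least $1$ on that curve. By the cone theorem, $K_{Y'}+2H$ is nef unless $(Y',H)=(\PP^2,\oh(1))$.

Suppose $\alpha(W)<-2$. Then $(K_Y+2H)\cdot H<0$ by (\ref{bc}). So $(Y,H)=(\PP^2,\oh(1))$ and $\alpha(W)=-3+(p-1)\deg\Delta$. It follows that $\Delta=0$ and $W\otimes_{k_W}\kb=\PP^2$. Hence $|H|$ gives the required isomorphism.
\end{proof}

The covers in the next lemma are Ekedahl's \cite{E2}. For del Pezzo surfaces the computation in (3) appears in \cite{T5}.

\begin{lm}\label{cover}
Let $j\ge1$, and let $\theta\in H^1(W,-jH)$ be a nonzero class killed by Frobenius. There is a finite flat morphism $\pi\colon Z\to W$ of degree $p$, with $Z$ integral and $\oh_Z^p\subset\oh_W$, which has the following properties.
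\begin{enumerate}
\item $\pi_*\oh_Z$ has an increasing filtration with quotients $\oh_W(ijH)$, $0\le i<p$. The derivation $d\colon\oh_Z\to\Omega_{Z/W}\cong\oh_Z(jH)$ has kernel $\oh_W$.
\item The normalization $W'$ of $Z$ satisfies $\alpha(W')\le\alpha(W)-(p-1)j$, with equality if and only if $Z$ is normal.
\item If $\alpha(W)-(p-1)j<-2$, then $(Z,H)$ is a projective plane with $\oh(1)$, $\alpha(W)=(p-1)j-3$, and
$$\chi_W(t)=\frac{H^2}{2}\left(\Big(t-\frac{\alpha(W)}2\Big)^2-\frac14-\frac{(p^2-1)j^2}{12}\right).$$
\end{enumerate}
In particular,
\begin{equation}\label{ebound}
(p-1)\,e(W)\le\alpha(W)+3 .
\end{equation}
\end{lm}

\begin{proof}
Represent $\theta$ by a cocycle $(\theta_{uv})$ and write $\theta_{uv}^p=f_u-f_v$. Let $Z$ be the divisor $z_u^p=f_u$ in the $\oh(-jH)$-torsor glued by $z_u-z_v=\theta_{uv}$. If $f_u$ were a $p$-th power at the generic point, then by normality all the $f_u$ would be $p$-th powers, and $\theta$ would vanish. So $Z$ is integral. It is also Cohen--Macaulay, and filtering by the degree in $z_u$ gives (1).

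Over the regular locus of $W$, adjunction gives $K_Z=\pi^*(K_W-(p-1)jH)$. The divisor $K_{W'}$ is obtained by subtracting the conductor, and (2) follows.

In (3), $W'$ is a plane by Lemma \ref{index}. The number $\alpha(W)$ is the degree of the pull-back of $K_W$ to this plane, so it is an integer. Hence equality holds in (2), and $Z=W'$. The formula follows from
$$\sum_{i=0}^{p-1}\chi_W(t+ij)=\chi_Z(t)=\tfrac12\,pH^2(t+1)(t+2).$$

Finally, if $j=e(W)>0$, then Frobenius kills all of $H^1(W,-jH)$. So (\ref{ebound}) follows from (2) and Lemma \ref{index}.
\end{proof}

For a Cartier divisor $D$ on $W$, let $r(W,D)$ be the dimension of the $\kb$-span of $H^0(W,D)\subset k(W)$ inside the perfect closure of $k(W)$. We write $r_c=r(X,cH)$. This is the codimension of the space of nilpotent sections in $H^0(\Xb,cH)$. If $W'\to W$ is a finite cover with $k(W')^p\subset k(W)$, then raising sections to the $p$-th power gives
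\begin{equation}\label{power}
r(W,pH)\ge r(W',H).
\end{equation}

\begin{lm}\label{span}
Compute dimensions and intersection numbers over $k_W$. If $h^0(D)\ge2$, then $r(W,D)\ge2$. If $h^0(D)\ge H^2+2$, then $r(W,D)\ge3$.
\end{lm}

\begin{proof}
We may assume that $k=k_W$ and that $V=H^0(W,D)$ contains $1$ and an element $f\notin k$. Then $f$ is transcendental over $k$, which proves the first statement.

Suppose $r(W,D)=2$, so that $V\subset\kb+\kb f$. The field $F=k(V)$ lies between $k(f)$ and $\kb(f)$. Put $d=[F:k(f)]$. The local ring $F\otimes_k\kb$ has length $d$, and $k(W)\otimes_k\kb$ is flat over it. So $d$ is at most the generic multiplicity of $W\otimes_k\kb$, which divides $H^2$. On the regular projective curve with function field $F$, the poles of the elements of $V$ are bounded by the polar divisor of $f$. This divisor has degree $d$, so $\dim V\le d+1\le H^2+1$.
\end{proof}

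\begin{lm}\label{neg}
\begin{enumerate}
\item If $\alpha(W)<0$, then $\chi_W(-2)\ge0$.
\item If $\alpha(W)<-1$, then $r(W,H)\ge3$.
\end{enumerate}
\end{lm}

\begin{proof}
We work over $k_W$.

(1) This is clear if $e(W)\le1$. Otherwise Lemma \ref{cover}(3) applies with $j=e(W)$. It forces $(p,j)=(2,2)$ and gives $\chi_W(-2)=\frac12H^2$.

(2) We have $H^2(W,H)=0$, so $h^0(H)\ge\chi_W(1)$. The integer $(K_W+H)\cdot H$ is even and negative. If $e(W)=0$, we get
$$\chi_W(1)=\chi_W(-1)-K_W\cdot H\ge -K_W\cdot H\ge H^2+2 .$$
Otherwise Lemma \ref{cover}(3) forces $(p,j)=(2,1)$ and gives $\chi_W(1)=\frac74H^2$. This is an integer, so it is at least $H^2+3$. In both cases Lemma \ref{span} applies.
\end{proof}

\section{Slopes and the Genus of Subcurves}

Let $T$ be a resolution of $(S\otimes_k\kb)_{\rm red}$, and let $\tau\colon T\to X$ be the natural map. The divisor $H_T=\tau^*H$ is nef and big. We need two theorems of Langer on torsion-free sheaves on $T$, with semistability measured by $H_T$ \cite[Theorems 2.7 and 3.2]{La}. Let $F_q$ denote the $q$-th power Frobenius morphism.
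\begin{itemize}
\item For $q\gg0$, the Harder--Narasimhan factors of $F_q^*\mathcal E$ are strongly semistable.
\item If $\mathcal E$ is strongly semistable, then $2\rk(\mathcal E)\ch_2(\mathcal E)\le c_1(\mathcal E)^2$.
\end{itemize}

Let $\mathcal F$ be a torsion-free sheaf of rank $n$ on $X$, and take $q\gg0$. For each Harder--Narasimhan factor $\mathcal E$ of $F_q^*(\tau^*\mathcal F)^{**}$, count the number
$$\frac{c_1(\mathcal E)\cdot H_T}{q\,\rk(\mathcal E)\,H_T^2}$$
with multiplicity $\rk(\mathcal E)$. We call the resulting numbers $s_1,\dots,s_n$ the \emph{slopes} of $\mathcal F$. They depend only on $\mathcal F$ outside a finite set, and $H^2\sum s_i=c_1(\mathcal F)\cdot H$. The slope of $\oh_X(cH)$ is $c$. There is no nonzero map $\mathcal F\to\mathcal F'$ if every slope of $\mathcal F$ exceeds every slope of $\mathcal F'$.

\begin{lm}\label{bog}
$\chi(\mathcal F)\le n\chi(\oh_X)+\frac12H^2\sum s_i(s_i-a)$.
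\end{lm}

\begin{proof}
Put $\mathcal G_0=\mu^*\mathcal F/\text{torsion}$ and $\mathcal G=\mathcal G_0^{**}$. Locally over $X$, the sheaf $\mathcal G_0$ is a quotient of a free sheaf, so $R^1\mu_*\mathcal G_0=0$. The inclusions $\mathcal F\subset\mu_*\mathcal G_0$ and $\mathcal G_0\subset\mathcal G$ have cokernels of finite length. Therefore, by Riemann--Roch on $S$,
$$\chi(\mathcal F)\le\chi(\mathcal G)=n\chi(\oh_X)-\tfrac12aH^2\sum s_i+\ch_2(\mathcal G).$$
Passing from $S$ to $T$ divides both $\ch_2(\mathcal G)$ and $H^2$ by the generic multiplicity of $\Xb$. Apply Langer's inequality and the Hodge index theorem to each Harder--Narasimhan factor of $F_q^*(\mathcal G|_T)$. Adding the results gives $\ch_2(\mathcal G)\le\frac12H^2\sum s_i^2$.
\end{proof}

The following lemma is needed only for $p=3$. On the regular locus of $X$, the sheaf $\Omega=\Omega_{X/\mathbb F_p}$ is locally free of finite rank, with determinant $\oh(K_X)$. Let $\mathcal D\subset\Omega$ be the saturation of the subsheaf generated by the forms $d\lambda$, $\lambda\in k$.

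\begin{lm}\label{diff}
Every slope of $\mathcal D$ is at most $4p/(p-1)$.
\end{lm}

\begin{proof}
Let $W$ be the normalization of $X$ in $k(X)k^{1/p}$. The Frobenius morphism of $X$ factors through a map $\rho\colon X\to W$, which is the quotient by the foliation $\mathcal T=(\Omega/\mathcal D)^*$. The canonical bundle formula for such a quotient is $K_X=\rho^*K_W+(p-1)c_1(\mathcal T)$ (\cite[Corollary 3.4]{E1}, applied to a model over $\mathbb F_p$). Hence $\rho^*K_W=pK_X-(p-1)c_1(\mathcal D)$, while $\rho^*H=pH$. By Lemma \ref{index},
$$-3\le\alpha(W)=a-\frac{p-1}{p}\sum s_i(\mathcal D).$$
The slopes of $\mathcal D$ are nonnegative, because $\mathcal D$ is generically generated by global sections. The bound follows.
\end{proof}

A \emph{subcurve} of a curve is a one-dimensional closed subscheme without isolated or embedded points.

\begin{pr}\label{genus}
Let $C\in|cH|$ be an effective Cartier divisor on $\Xb$, and let $B\subset C$ be a subcurve. Put $b=\deg_BH$ and
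$$\beta=(c+a)\,b+2\chi(\oh_B).$$
Then $\beta\ge0$. If $c=3$ and $b\le2$, then $\beta>0$.
\end{pr}

\begin{proof}
Choose a finite extension $k'/k$ over which $B$ and the equation of $C$ are defined. Its degree $n$ is a power of $p$. Let $\mathcal I$ be the direct image on $X$ of the ideal of $B$ in $X\otimes_kk'$. It has rank $n$, and there are inclusions
$$\oh_X(-cH)^n\subset\mathcal I\subset\oh_X\otimes_kk'=\oh_X^n .$$
So its slopes are $-x_1,\dots,-x_n$ with $0\le x_i\le c$. The Hilbert polynomial of $\oh_X^n/\mathcal I$ is $n(bt+\chi(\oh_B))$. Hence $H^2\sum x_i=nb$, and Lemma \ref{bog} gives
$$-2n\chi(\oh_B)\le H^2\sum x_i(x_i+a).$$
Therefore
$$n\beta\ge H^2\sum x_i(c-x_i)\ge0 .$$

Suppose now that $c=3$, $b\le2$ and $\beta=0$. Then each $x_i$ is $0$ or $3$. If $n'$ of them equal $3$, then $3n'H^2=nb$. This forces $p=3$ and $0<n'<n$.

The first step of the Harder--Narasimhan filtration defining the slopes of $\mathcal I$ is a subsheaf of $\oh_T^n$ of rank $n-n'$ and degree zero. Its Pl\"ucker coordinates have constant ratios, since a nonzero mobile divisor has positive degree with respect to $H_T$. Over the perfect closure of $k(X)$, this step is therefore given by a proper nonzero subspace $U_0\subset\kb^n$.

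Let $q$ be the least power of $3$ such that $U_0$ is defined over $k^{1/q}$. The field $k'$ acts on $\mathcal I$, so it preserves $U_0$. As $k^n=k'$ has no proper nonzero $k'$-subspace, we have $q\ge3$. Raising coordinates to the $q$-th power turns $U_0$ into a subspace $U\subset k^n$ which is not defined over $k^p$.

From now on we discard finitely many points of $X$. Put $\mathcal J=F_q^*\mathcal I\subset\oh_X^n$. The sheaf $\mathcal J\cap(U\otimes\oh_X)$ has degree zero, so it equals $U\otimes\oh_X$. All slopes of
$$\mathcal R=\mathcal J/(U\otimes\oh_X)$$
are equal to $-3q$.

Since $\mathcal J$ is a Frobenius pull-back, $d\mathcal J\subset\mathcal J\otimes\Omega$. Since $\mathcal D$ is saturated, it follows that $du$ is a section of $\mathcal J\otimes\mathcal D$ for each $u\in U$. Take the basis of $U$ in reduced echelon form. One of its vectors $u$ has an entry outside $k^p=k\cap k(X)^p$, so $du\ne0$. The pivot entries of $du$ are zero, so $du\notin U\otimes\Omega$. We obtain a nonzero map $\mathcal R^*\to\mathcal D$. Hence $\mathcal D$ has a slope at least $3q\ge9$, whereas Lemma \ref{diff} bounds its slopes by $6$. This contradiction completes the proof.
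\end{proof}

\begin{pr}\label{crit}
Let $c,j\ge1$, and put $m=c+j+a$ and $h=h^1(X,-jH)$. Assume that $j\ge3$, or that $j=2$ and $c$ is even, or that $c=3$. Then $mH$ is very ample in each of the following situations:
\begin{enumerate}
\item $r_c\ge h+3$;
\item $r_c\ge h+2$ and $c$ divides $m$.
\end{enumerate}
\end{pr}

\begin{proof}
We first show that $mH$ is very ample on every Cartier divisor $C\in|cH|$ of $\Xb$. In the notation of Proposition \ref{genus}, the inequality $mb\ge2p_a(B)+1$ required by the embedding theorem reads
$$jb+\beta\ge3 .$$
It holds if $jb\ge3$. If $j=2$, $b=1$ and $c$ is even, then $\beta$ is odd, so $\beta\ge1$. If $c=3$ and $b\le2$, then $\beta$ is even and positive, so $\beta\ge2$. This covers all the possibilities.

Suppose that $mH$ fails to separate a subscheme $\zeta\subset\Xb$ of length two. Then the connecting map
$$\delta\colon H^0(\oh_\zeta(mH))\to H^1(\Xb,\mathcal I_\zeta(mH))$$
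is nonzero. Choose a linear form $\epsilon$ on its target with $\epsilon\delta\ne0$.

The subspace $V=H^0(\mathcal I_\zeta(cH))$ has codimension at most $2$ in $H^0(\Xb,cH)$. If $c$ divides $m$, then $cH$ does not separate $\zeta$ either, and the codimension is at most $1$. For $\sigma\in V$, multiplication by $\sigma$ followed by $\epsilon$ is a linear form $\epsilon\sigma$ on $H^1(\Xb,(m-c)H)$. This space has dimension $h$ by Serre duality. Under either hypothesis, the sections $\sigma\in V$ with $\epsilon\sigma=0$ thus form a subspace of codimension less than $r_c$ in $H^0(\Xb,cH)$. So one of them is not nilpotent.

This section defines a Cartier divisor $C\supset\zeta$ and an exact sequence
$$0\to\oh_{\Xb}((m-c)H)\xrightarrow{\ \sigma\ }\mathcal I_\zeta(mH)\to\mathcal I_{\zeta/C}(mH)\to0 .$$
As $mH$ is very ample on $C$, the image of $\delta$ maps to zero in $H^1(\mathcal I_{\zeta/C}(mH))$. It therefore lies in the image of $\sigma$. Hence $\epsilon\delta=0$, a contradiction.
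\end{proof}

\section{Very Ampleness}

When $a=1$ we write $K=K_X$, $\chi=\chi(\oh_X)$, $P_c=h^0(cK)$ and $h_j=h^1(-jK)$. For $c\ge2$,
$$P_c=\chi+\tbinom c2K^2+h_{c-1}.$$

\begin{tm}\label{main}
Let $X$ be as in \ref{settings}, with $K_X$ ample. Then $mK_X$ is very ample for $m\ge6$.
\end{tm}

\begin{proof}
Put $e=e(X)$. By (\ref{ebound}), $(p-1)e\le4$. Each of the following three conditions implies the theorem, by Proposition \ref{crit} with the indicated pairs $(c,j)$.
\begin{itemize}
\item[(A)] \emph{$e\le1$, and $P_2\ge2$ or $P_3\ge2$.} For $m=6$ use $(2,3)$ or $(3,2)$, together with Lemma \ref{span}. For $m\ge7$ use $(4,m-5)$. Here $r_4\ge3$ because $P_4=P_3+3K^2\ge K^2+2$.
\item[(B)] \emph{$e\le2$, $r_3\ge3$, and $P_2\ge2$ or $r_3\ge h_2+2$.} For $m=6$ use $(2,3)$ or $(3,2)$. For $m\ge7$ use $(3,m-4)$.
\item[(C)] \emph{$e\le3$, $h_3\le1$ and $r_2\ge3$.} Use $(2,m-3)$.
\end{itemize}

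If $e=0$, then $P_3=P_2+2K^2\ge2$ and (A) holds. Assume $e\ge1$, so that $p\le5$. Let $Z\to X$ be the cover of Lemma \ref{cover} attached to a nonzero class in $H^1(-eK)$. Let $W$ be its normalization and $\pi\colon W\to X$ the induced map. Put $\mathcal Q=\pi_*\oh_W/\oh_X$, which is torsion-free.

\case{1} $p=5$.

Here $e=1$, and Lemma \ref{cover}(3) gives $P_3=2K^2$. So (A) holds.

\case{2} $p=3$ and $e=1$.

If $Z$ is not normal, then $\alpha(W)<-1$, and $r_3\ge3$ by Lemma \ref{neg}(2) and (\ref{power}). If $Z$ is normal, then Lemma \ref{neg}(1) gives
$$0\le\chi_Z(-2)=3\chi+4K^2,$$
and so $P_3\ge\frac53K^2$. In both cases (A) holds.

\case{3} $p=3$ and $e=2$.

By Lemma \ref{cover}(3), $Z=W=\Proj k_W[x,y,z]$ and $\chi_X(3)=\frac53K^2$. Hence $P_3\ge5$.

We claim that $r_3\ge4$. The space $H^0(3K)$ contains $x^3,y^3,z^3$. If $r_3=3$, each of its elements has the form $\lambda_0x^3+\lambda_1y^3+\lambda_2z^3$ with $\lambda_i\in k_W$. Applying the derivation $d\colon\oh_Z\to\oh_Z(2)$ gives
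$$x^3\,d\lambda_0+y^3\,d\lambda_1+z^3\,d\lambda_2=0 .$$
The $d\lambda_i$ are quadratic forms, so they all vanish, and $\lambda_i\in k$. Then $P_3=3$, a contradiction.

Since $H^1(Z,\oh(-2))=0$, we have $h_2\le h^0(\mathcal Q(-2K))\le1+P_2$. Thus $P_2\ge2$ or $r_3\ge h_2+2$, and (B) holds.

\medskip
In the remaining cases $p=2$ and $\alpha(W)\le1-e$. The sheaf $\mathcal Q$ has rank one. Comparing Hilbert polynomials shows that its slope is $s=1-\alpha(W)$.

\case{4} $\alpha(W)=0$.

Then $e=1$ and $W=Z$. We check (A). If $e(W)=0$, then $0\le\chi_W(-1)=2\chi+K^2$, so $P_3\ge\frac52K^2$.

Otherwise let $W'$ be the normalized cover of $W$ attached to a class with $j=e(W)$. If $\alpha(W')<-1$, then Lemma \ref{neg}(2) and (\ref{power}) give
$$3\le h^0(W,2H)\le P_2+P_3 .$$
If $\alpha(W')\ge-1$, then $j=1$ and the cover is already normal. By Lemma \ref{neg}(1),
$$0\le\chi_{W'}(-2)=\chi_X(-2)+2\chi_X(-1)+\chi_X(0)=4\chi+5K^2,$$
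so $P_3\ge\frac74K^2$.

\case{5} $-1\le\alpha(W)<0$ and $e=1$.

Now $1<s\le2$. By Lemmas \ref{neg}(1) and \ref{bog},
$$0\le\chi_X(-2)+\chi(\mathcal Q(-2K))\le2\chi+3K^2+\tfrac12(s-2)(s-3)K^2<2\chi+4K^2 .$$
Hence $P_3>K^2$, and (A) holds.

\case{6} $\alpha(W)=-1$ and $e=2$.

Then $W=Z$ and $\mathcal Q=\oh_X(2K)$. Lemma \ref{neg}(1) gives $2\chi+3K^2\ge0$. So $P_3\ge\frac32K^2+1$, and hence $P_3\ge K^2+2$. By Lemma \ref{span}, $r_3\ge3$. If $h_2=1$, then (B) holds.

Suppose $h_2\ge2$. The kernel of $H^1(X,-2K)\to H^1(W,-2H)$ has dimension at most $h^0(\mathcal Q(-2K))=1$, so some class $\theta'$ survives on $W$. The cover of $W$ attached to $\pi^*\theta'$ is the base change of the cover of $X$ attached to $\theta'$. Its normalization $W'$ therefore satisfies $k(W')^2\subset k(X)$, and $\alpha(W')\le-3$. By Lemma \ref{neg}(2) and (\ref{power}), $r_2\ge3$. So (C) holds.

\case{7} $-2\le\alpha(W)<-1$.

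We have $e\le3$, and $r_2\ge3$ by Lemma \ref{neg}(2) and (\ref{power}). By (\ref{ebound}), $H^1(W,-3H)=0$. Since $s\le3$, we get $h_3\le h^0(\mathcal Q(-3K))\le1$. So (C) holds.

\case{8} $\alpha(W)<-2$.

By Lemma \ref{index}, $W=\Proj k_W[x,y,z]$ and $s=4$. The squares $x^2,y^2,z^2$ are sections of $2K$, so $r_2\ge3$. The pair $(2,m-3)$ settles $m\ge8$, and also $m=7$ if $e\le3$.

Let $m=6$, or let $m=7$ and $e=4$. Suppose that $mK$ fails to separate a subscheme $\zeta\subset\Xb$ of length two. Put $L=\oh_{\Xb}((1-m)K)$ and $U=\Xb\setminus\zeta$. By Serre duality there is a nonzero class $\xi\in H^2_\zeta(\Xb,L)$ which is killed by $\mathcal I_\zeta$ and maps to zero in $H^2(\Xb,L)$. It is the boundary of a class $\eta\in H^1(U,L)$.

Pull these classes back to
$$W\otimes_k\kb=\PP^2_\Lambda,\qquad \Lambda=k_W\otimes_k\kb .$$
As $m-1>s$, we have $H^0(U,\mathcal Q\otimes L)=0$, so $\pi^*\eta\ne0$. As $H^1(\PP^2_\Lambda,\pi^*L)=0$, its boundary $\pi^*\xi$ is nonzero as well. This boundary is killed by $\mathcal I_\zeta$ and maps to zero in $H^2(\PP^2_\Lambda,\pi^*L)$. By duality again, the restriction map
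$$H^0(\PP^2_\Lambda,\oh(m-4))\to H^0(\pi^{-1}\zeta,\oh(m-4))$$
is not surjective.

If $m=7$ and $e=4$, then $W=Z$ is flat over $X$, and $\pi^{-1}\zeta$ has length $4$ over $\kb$. The cube of a very ample line bundle separates every such scheme, which is a contradiction.

If $m=6$, then $2K$ does not separate $\zeta$. So two independent $\kb$-linear combinations of $x^2,y^2,z^2$ vanish on $\zeta$. After a linear change of coordinates over $\kb$, they are $x^2$ and $y^2$. The ring of $\pi^{-1}\zeta$ is then a quotient of $\Lambda[x,y]/(x^2,y^2)$, which is spanned by polynomials of degree at most $2$. This is again a contradiction.
\end{proof}

\begin{tm}\label{five}
Let $X$ be as in \ref{settings}, with $K_X$ ample. If $p\ge7$, then $5K_X$ is very ample.
\end{tm}

\begin{proof}
By (\ref{ebound}), $e(X)=0$. So $P_3=P_2+2K^2$, which is at least $K^2+2$ unless $K^2=1$ and $P_2=0$. Outside this case $r_3\ge3$, and Proposition \ref{crit} applies with $(c,j)=(3,1)$.

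Let $K^2=1$ and $P_2=0$. In formula (\ref{bc}) for $X$ we then have $H^2=1$ on $Y$, and $(p-1)\Delta\cdot H=1-K_Y\cdot H\le4$. Hence $\Delta=0$ and $\Xb$ is normal.

Let $g\colon T\to\Xb$ be a resolution, and suppose $R^1g_*\oh_T\ne0$. Since $h^2(\Xb,-K)=P_2=0$, the Leray sequence gives $H^1(T,-H)\ne0$. On the other hand, $H^1(T,-jH)=0$ for $j\gg0$, by duality and the vanishing of $R^1g_*\omega_T$. The construction in Lemma \ref{cover} does not use ampleness, so it yields a cover of $T$. The normalization of $\Xb$ in its function field has $\alpha\le2-p<-3$, contrary to Lemma \ref{index}.

Thus $\Xb$ has rational Gorenstein singularities. It is the canonical model of a surface of general type over $\kb$, and Ekedahl's theorem applies.
\end{proof}

\begin{tm}\label{dp}
Let $X$ be as in \ref{settings}, with $-K_X$ ample. Then $-mK_X$ is very ample for $m\ge3$.
\end{tm}

\begin{proof}
Put $e=e(X)$. By (\ref{ebound}), $(p-1)e\le2$. By Lemma \ref{neg}(1), $\chi_X(1)=\chi_X(-2)\ge0$. Hence $h^0(2H)\ge2H^2$ and $h^0(3H)\ge5H^2$, so $r_2\ge2$ and $r_3\ge3$. Proposition \ref{crit} settles $m=4$ with $(c,j)=(2,3)$, and $m\ge5$ with $(3,m-2)$.

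Let $m=3$. If $h^0(H)\ge2$, we can use the pair $(1,3)$. This applies in the first three of the following cases.
\begin{itemize}
\item If $e=0$, then $\chi_X(-1)=1$, and $h^0(H)\ge1+H^2$.
\item If $(p,e)=(3,1)$, then $\chi_X(1)=\frac23H^2$ by Lemma \ref{cover}(3). This integer is at least $2$.
\item If $(p,e)=(2,2)$, then $h^0(H)=\frac12H^2+h^1(-2H)\ge2$, by the same lemma.
\item If $(p,e)=(2,1)$, the normalized cover of Lemma \ref{cover} has $\alpha\le-2$. So $r_2\ge3$ by Lemma \ref{neg}(2) and (\ref{power}), and we use the pair $(2,2)$.\qedhere
\end{itemize}
\end{proof}

A smooth del Pezzo surface of degree one shows that this bound is optimal.

\section{Canonical Rings and an Example}

In this section $k$ is again arbitrary. If $K_X$ is ample, then by (\ref{ebound}) and duality we have $H^1(X,jK_X)=0$ for $j\le-5$ and for $j\ge6$.

\begin{co}
If $K_X$ is ample, then $\bigoplus_{m\ge0}H^0(X,mK_X)$ is generated in degrees at most $19$.
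\end{co}

\begin{proof}
For $j\ge14$, the sheaf $\oh_X(jK)$ is $0$-regular with respect to the very ample divisor $6K$. So $H^0(6K)\otimes H^0(jK)\to H^0((j+6)K)$ is surjective.
\end{proof}

\begin{co}
Fix $v>0$. The surfaces $X$ as in \ref{settings} with $K_X$ ample and $K_X^2=v$, over all fields, embed in $\PP^{36v+1}$ with finitely many Hilbert polynomials.
\end{co}

\begin{proof}
Take two members $C,C'\in|6K|$ on $\Xb$ with finite intersection. Since $H^1(-6K)=0$, we have $h^0(\oh_C)=1$. Restricting to $C$ and then to $C\cap C'$ gives $h^0(6K)\le36v+2$. Also $h^0(6K)=\chi(\oh_X)+15v$, so $\chi(\oh_X)$ takes finitely many values.
\end{proof}

It remains to see that Theorem \ref{main} is sharp. Maddock \cite{Ma} obtained irregular del Pezzo surfaces as quotients of a geometrically non-reduced quadric by a foliation. We use his construction with a foliation of higher degree.

\begin{pr}\label{example}
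Over $k=\mathbb F_2(t_0,t_1,t_2)$ there is a regular projective surface $X$ with $H^0(\oh_X)=k$, $K_X$ ample and $K_X^2=1$, on which $5K_X$ is not very ample.
\end{pr}

\begin{proof}
Let $A=k[x_0,x_1,x_2]$ and
$$R=A[x_3]/(x_3^2+t_0x_0^2+t_1x_1^2+t_2x_2^2)=A\oplus Ax_3,\qquad Z=\Proj R .$$
The quadric $Z$ is regular, since on the chart $x_i\ne0$, $i\le2$, its equation can be solved for $t_i$. Define a $k$-derivation $\partial$ of $R$, of degree $3$, by
$$\partial x_i=x_i^4\quad(i\le2),\qquad \partial x_3=0 .$$
Then $\partial^2=0$. Put $X=\Proj R^\partial$, and let $\pi\colon Z\to X$ be the quotient map.

Consider a point of $Z$ with $x_i\neq0$, $i\le2$. If all the sections $\partial(x_l/x_i)$ of $\oh_Z(3)$ vanished there, we would have $x_3=0$ and $x_l/x_i\in\mathbb F_4$ at that point. No such point lies on $Z$. So near each point there is a function $f$ such that $\partial f$ generates $\oh_Z(3)$. Then $u=\partial f/x_i^2$ is a generator of $\oh_Z(1)$ with $\partial u=0$, and $z=fu^3/\partial f$ satisfies $\partial z=u^3$.

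It follows that locally $\oh_Z=\oh_X\oplus\oh_Xz$. Hence $\pi$ is flat of degree $2$, and $X$ is regular. The invariant sections of $\oh_Z(1)$ form a line bundle $\mathcal M$ on $X$ with $\pi^*\mathcal M=\oh_Z(1)$ and $H^0(\mathcal M^j)=R_j^\partial$. There are exact sequences
$$0\to\mathcal M^j\to\pi_*\oh_Z(j)\xrightarrow{\ \partial\ }\mathcal M^{j+3}\to0 .$$

The sequence for $j=0$ gives $\omega_{Z/X}=\oh_Z(-3)$, so $\pi^*\omega_X=\oh_Z(1)$. Thus $\omega_X$ is numerically equivalent to $\mathcal M$. It is ample, and $K_X^2=1$. The sequences for $j=1$ and $j=4$ give
$$H^2(\mathcal M)\cong H^1(\mathcal M^4)\cong R_7^\partial/\partial R_4 .$$
This group is nonzero, because $x_0^2x_1^2x_2^2x_3$ is invariant and does not lie in the ideal $(x_0^4,x_1^4,x_2^4)\supset\partial R$. So there is a nonzero map $\mathcal M\to\omega_X$, and it must be an isomorphism. The canonical ring of $X$ is therefore $R^\partial=A^\partial\oplus A^\partial x_3$.

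A quintic in $A$ can be written as $\sum g_ix_i+gx_0x_1x_2$ with $g_i,g\in k[x_0^2,x_1^2,x_2^2]$. It is invariant exactly when $g=0$ and $\sum g_ix_i^4=0$. Hence $A_5^\partial$ is spanned by the three forms
$$x_i^4x_l+x_l^4x_i,\qquad 0\le i<l\le2 .$$
Let $C\in|K_X|$ be the curve $x_3=0$. If $5K_X$ were very ample, these three forms would embed $C$ as a plane quintic, and $\chi(\oh_C)$ would be $-5$. But $\chi(\oh_C)=-K_X^2=-1$.
\end{proof}

\section{Remarks}

\subsection{}
We have not decided whether $5K_X$ is always very ample for $p=3$ and $p=5$. The first paragraph of the proof of Theorem \ref{five} works in every characteristic when $e(X)=0$. So a counterexample must violate Kodaira vanishing for a multiple of $K_X$, or else have $K_X^2=1$ and $P_2=0$.

\subsection{}
Let $f\colon\mathcal X\to\mathcal B$ be a projective morphism of smooth varieties, in any characteristic, with $f_*\oh_{\mathcal X}=\oh_{\mathcal B}$. Suppose that its generic fibre is a surface of general type. By Theorem \ref{main}, for $m\ge6$ the relative $m$-canonical map identifies the relative canonical model with its image over a dense open subset of $\mathcal B$. This holds even if every closed fibre is non-reduced. Spreading out Proposition \ref{example} gives a smooth fivefold over a threefold for which the statement fails with $m=5$.

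\end{document}
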